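\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \Q {{\mathbb Q}}
\def \T {{\mathbb T}}
\def \U {{\mathcal U}}
\def \M {\widetilde{\mathcal M}}
\newcommand{\nit}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill\mbox{$\square$}\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{{\Large\bf Incomplete Devil's Staircases without Invariant Circles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be the effective Hamiltonian of an area preserving twist map. We construct a $C^1$ twist map that has no invariant circle and whose devil's staircase $\alpha'$ is nevertheless incomplete: its cantori have positive area. We also characterize completeness for every twist map, with no hyperbolicity assumption. It follows that for generic potentials, and for almost every potential, the staircase is complete wherever invariant circles are absent.
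\end{abstract}

\section{Introduction}

Let $h\in C^2(\R^2)$ satisfy, for some $K\geq 1$,
\be\label{twist}
h(x+1,y+1)=h(x,y),\qquad |h_{ij}|\leq K,\qquad h_{12}\leq -1/K,
\ee
where subscripts denote partial derivatives. The formula
$$
F(x,-h_1(x,y))=(y,h_2(x,y))
$$
defines an exact area preserving $C^1$ diffeomorphism of $\T\times\R$, which we call a {\it twist map}. The choice $h={1\over 2}(y-x)^2+V(x)$ is the Frenkel--Kontorova model. For each $c\in\R$ there is exactly one number $\alpha(c)$ for which the cell problem
\be\label{cell}
u(x)+\alpha(c)=\max_{y\in\R}\,\big(u(y)-h(x,y)\big)
\ee
has a continuous solution with $u(x+1)=u(x)+c$. The function $\alpha$ is the effective Hamiltonian, or Mather's $\alpha$-function. It is also given by
\be\label{inf}
-\alpha(c)=\inf\ {1\over q}\sum_{n=0}^{q-1}\big(h(x_n,x_{n+1})-c(x_{n+1}-x_n)\big),
\ee
where the infimum is over $q\geq 1$ and all sequences with $x_q-x_0\in\Z$. It is convex and $C^1$, and
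$$
\rho(c)=\alpha'(c)
$$
is the rotation number of the minimizers. The graph of $\rho$ is Aubry's {\it devil's staircase} \cite{Au}. Put
$$
\U=\{c\in\R\,|\ \rho(c)\notin\Q\}.
$$
The staircase is {\it complete} on an interval $I$ if $|\U\cap I|=0$, that is, if its rational steps fill $I$ up to a null set. Physically, incommensurate ground states then occur with probability zero. The following facts are known.

\medskip

\nit{\bf $\bullet$ Property 1: Steps.} All steps of $\rho$ are at rational heights. There is a step at a given rational height unless an invariant circle consists of periodic orbits with that rotation number (\cite{Ma}). In two degrees of freedom, Yu \cite{Yu} showed that for a generic potential the corresponding flat pieces cover a dense open set.

\medskip

\nit{\bf $\bullet$ Property 2: Hyperbolicity gives completeness.} Aubry conjectured that $\rho'=0$ a.e.\ on $I$ if the minimizers with $c\in I$ form a uniformly hyperbolic set. Shi and Xue \cite{SX} recently proved this. Earlier, MacKay, Meiss and Percival \cite{MMP} had shown that hyperbolic cantori occupy zero area.

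\medskip

\nit{\bf $\bullet$ Property 3: KAM circles give incompleteness.} The staircase is incomplete if KAM circles exist for a set of rotation numbers of positive measure (\cite{SX}).

\medskip

Properties 2 and 3 leave the basic question open: {\it is the staircase complete as soon as there are no invariant circles?} Aubry's picture of the transition by breaking of analyticity suggests that it is. So do the computations in \cite{MMP}, where the resonances fill the phase space once the circles have disappeared. We prove that the answer is no. Below, $\M_c$ is the Mather set of class $c$ and $\mu_c$ is the projection of the Mather measure to $\T$.

\begin{theo}\label{main1} For every $\eta>0$ there are a twist map and a compact set $E\subset[0,1]\setminus\Q$ with $|E|>1-\eta$ such that

(1) the map has no invariant circle;

(2) $\rho(c)=c$ for all $c\in E$, so that $E\subset\U$ and $\rho'=1$ a.e.\ on $E$;

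(3) the sets $\M_c$, $c\in E$, are Cantor sets whose union has area $|E|$.
\end{theo}

The next theorem says exactly when completeness holds.

\begin{theo}\label{main2} Every twist map has the following properties.

(1) For each Borel set $A\subset\U$, the set $\cup_{c\in A}\M_c$ has area $|A|$.

(2) For a.e.\ $c\in\U$, the measure $\mu_c$ has a density $m_c$, and
$$
1\leq\int_{\T}m_c^3\,dx\leq 64K\rho'(c).
$$

(3) The staircase is complete on $I$ if and only if $\rho'=0$ a.e.\ on $I$, and if and only if $\cup_{c\in\U\cap I}\M_c$ has zero area.

(4) The staircase is complete on $I$ if, for Lebesgue a.e.\ $\omega\in\rho(I)$, the Mather measure with rotation number $\omega$ has a singular projection or a nonzero Lyapunov exponent.
\end{theo}

For twist maps, part (4) contains the completeness theorem of \cite{SX}. It needs no uniformity, it covers cantori of zero length whatever their exponents are, and it assumes nothing about a null set of rotation numbers. Theorem \ref{main2} also lets us show that the example in Theorem \ref{main1} is exceptional.

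\begin{theo}\label{main3} Fix $h$ and consider the generating functions $h(x,y)+V(x)$.

(1) Let $\{W_j\}$ list the functions $\cos 2\pi nx$, $\sin 2\pi nx$, $n\geq 1$, and let $a_j>0$ satisfy $\sum a_j\|W_j\|_{C^2}<\infty$. Let $V=\sum\lambda_jW_j$, where the $\lambda_j$ are independent and uniform in $[-a_j,a_j]$. Then, almost surely, $\M_c$ is an invariant circle for a.e.\ $c\in\U$.

(2) For $2\leq \ell\leq\infty$ there is a residual set $\mathcal G\subset C^\ell(\T)$ such that, for $V\in\mathcal G$, the staircase is complete on every interval $I$ for which no invariant circle has its rotation number in $\rho(I)$.
\end{theo}

The map in Theorem \ref{main1} has the regularity (\ref{twist}) that is customary in Aubry--Mather theory, and our construction gives no more. We do not decide whether a smooth example exists, or whether the standard map is exceptional for some parameter value.

The method of \cite{Yu} relates flat pieces of the effective Hamiltonian to gaps in Mather sets. There one compares the barriers of solutions to the cell problem in nearby classes, and one destroys foliations by a bump that misses selected minimizers. Both steps are carried out in \cite{Yu} for periodic orbits. We apply the second to a set of irrational rotation numbers of positive measure. A similar comparison of barriers appears in one step of the proof of Theorem \ref{main2}, and the bump leads to Theorem \ref{main1}.

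The main work is to make one bump miss so many Mather sets. For this we build a twist map with a continuous invariant foliation, in which a set of leaves of positive area consists of Denjoy circles with a common gap. Single Denjoy circles, with higher regularity, go back to Herman \cite{He}. Arnaud and Zavidovique \cite{AZ2} proved that a Lipschitz invariant foliation has no Denjoy leaves.

\medskip

\nit{\bf Notation and terminology:}

\medskip

\nit $\bullet$ $\T=\R/\Z$, $|A|$ is the Lebesgue measure of $A\subset\R$, and $\|t\|=\mathrm{dist}(t,\Z)$ for $t\in\R$. A map of $\T\times\R$ and its lift to $\R^2$ are denoted by the same letter.

\medskip

\nit $\bullet$ An {\it invariant circle} is an invariant simple closed curve that is not contractible.

\medskip

\nit $\bullet$ $F_0(x,p)=(x+p,p)$ is the integrable twist map.

\section{Preliminary}

This section collects the facts from Aubry--Mather theory and weak KAM theory that we use. Proofs can be found in \cite{AZ1}, \cite{Ba}, \cite{He} and \cite{MF}.

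\subsection{The barrier}

For each $c$ fix a solution $u_c$ of (\ref{cell}) with $u_c(0)=0$. As in \cite{Yu}, its {\it barrier} is
$$
B_c(x,y)=h(x,y)+\alpha(c)-(u_c(y)-u_c(x))\geq 0.
$$
A sequence is {\it $c$-calibrated} if $B_c(x_n,x_{n+1})=0$ at every step. Such a sequence is {\it minimal}: each of its finite segments minimizes $\sum h(x_n,x_{n+1})$ with fixed ends.

\medskip

\nit{\bf $\bullet$ Property 4.} Every pair $(x_0,x_1)$ with $B_c(x_0,x_1)=0$ extends to a $c$-calibrated sequence $(x_n)_{n\geq 0}$, and $x_n/n\to\rho(c)$.

\medskip

\nit{\bf $\bullet$ Property 5.} The function $u_c+Kx^2/2$ is convex. The right derivative $p_c$ of $u_c$ satisfies
$$
p_c(x)=\max\{-h_1(x,y)\,|\ B_c(x,y)=0\},\qquad \int_0^1p_c\,dx=c,\qquad |p_c-c|\leq K.
$$
If $B_c(x,y_0)=0$, then $u_c'(y_0)=h_2(x,y_0)$ exists, and concavity of $B_c(x,y)-Ky^2$ in $y$ gives
\be\label{quad}
B_c(x,y)\leq K|y-y_0|^2\quad\text{for all $y$}.
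\ee

\nit{\bf $\bullet$ Property 6: Aubry's crossing lemma.} Let two distinct minimal sequences be indexed by $\Z$ or by $n\geq 0$. Then their piecewise linear graphs meet at most once.

\subsection{Mather sets and invariant circles}

A {\it Mather measure} of class $c$ is an invariant probability measure for which the mean of $h(x,y)-c(y-x)$ is $-\alpha(c)$. Orbits in its support are calibrated for every solution of (\ref{cell}).

\medskip

\nit{\bf $\bullet$ Property 7.} The function $\rho$ is onto $\R$ and takes each irrational value once (\cite{Ma}). Hence each point of $\U$ is a limit of points of $\U$ from both sides.

\medskip

\nit{\bf $\bullet$ Property 8.} Let $c\in\U$ and $\omega=\rho(c)$. There is a unique Mather measure $\tilde\mu_c$, and it depends weakly continuously on $c\in\U$. There is a strictly increasing {\it hull function} $X$, with $X(\theta+1)=X(\theta)+1$, such that
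$$
Z(\theta)=\big(X(\theta),-h_1(X(\theta),X(\theta+\omega))\big)
$$
satisfies $F(Z(\theta))=Z(\theta+\omega)$ and $\tilde\mu_c=Z_*d\theta$. The support $\M_c$ of $\tilde\mu_c$ is an invariant circle if $X$ is continuous, and a Cantor set otherwise.

\medskip

\nit{\bf $\bullet$ Property 9: Birkhoff's theorem.} An invariant circle is the graph of a $K$-Lipschitz function. If this function has mean $c$, then its primitive solves (\ref{cell}) and calibrates all orbits on the circle. These orbits are therefore minimal, with rotation number $\rho(c)$.

\section{Proof of Theorem \ref{main1}}

We conjugate $F_0$ repeatedly, in the spirit of Anosov and Katok \cite{AK}. Each conjugation stretches a shorter arc of most invariant circles across one fixed vertical strip. The first lemma supplies a stretching factor that is a large power of the number of iterates used, at a small cost in the $C^1$ norm. It rests on the classical observation that a function can have small second derivatives in two directions and a large mixed derivative. In this section $C$ denotes absolute constants.

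\begin{lem}\label{lens} Let $\epsilon>0$ be smaller than a suitable absolute constant, let $\tau$ be an integer with $\log\tau\geq\epsilon^{-5}$, and put $Q=[-\tau^3,\tau^3]\times[-1,1]$. Let $\mathcal A$ be a set of integers in $[\tau,\tau^3)$ such that the indicator function $a$ of $\cup_{n\in\mathcal A}[n,n+1)$ satisfies
\be\label{active}
\int_\tau^{\tau^2}a(t){dt\over t}\geq{1\over 2}\log\tau,\qquad
\int_{\tau^2}^{\tau^3}a(t){dt\over t}\geq{1\over 2}\log\tau.
\ee
Then there are area preserving $C^2$ diffeomorphisms $\psi_n=\psi_{-n}$ of $\R^2$, $n\in\Z$, equal to the identity outside $Q$, with the following properties.

(1) $\psi_n=\mathrm{id}$ for $|n|\geq\tau^3$, and $\psi_{n+1}=\psi_n$ if $n\geq 0$ and $n\notin\mathcal A$.

(2) $|D(F_0^n\psi_{n+1}\psi_n^{-1}F_0^{-n})-\mathrm{Id}|\leq C\epsilon$ for all $n\in\Z$.

(3) There is a function $Y$ on $[-1,1]$, with $Y(0)=0$ and $|Y'|\leq\tau^3$, such that the following holds. For each $|p|\leq 1-\epsilon$ there are points $(y^\pm,p)\in Q$ with $|y^\pm-Y(p)|\leq\tau^{-47}$, for which the first coordinate of $\psi_0(y^+,p)$ is at least $\tau^{4/5}$ and that of $\psi_0(y^-,p)$ is at most $-\tau^{4/5}$.
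\end{lem}

\nit Proof: {\bf Step 1: The isotopy.} Let $\chi$ be smooth, supported in $(-1,1)$ and equal to $1$ near $[-{1\over 2},{1\over 2}]$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $f(p)=p(1-p^2)_+^4$, $R=\sqrt{z^2+p^2}$ and
$$
P_1(z,p)=\epsilon z\chi(z)f(p),\qquad P_2(z,p)=50(p^2-z^2)\,\zeta\big(\epsilon\log(1/R)\big).
$$
These are $C^3$ functions supported in $[-1,1]^2$. With $r={1\over 4}e^{-2/\epsilon}$, we have $P_2=50(p^2-z^2)$ for $R\leq 4r$. The first and second derivatives of the cutoff in $P_2$ are bounded by $C\epsilon/R$ and $C\epsilon/R^2$. Since $(\partial_p\pm\partial_z)^2(p^2-z^2)=0$, we obtain, for both signs and $i=1,2$,
\be\label{null}
|D^2P_i|\leq C,\qquad |(\partial_p\pm\partial_z)^2P_i|\leq C\epsilon.
\ee
For $t>0$ let $H_t(y,p)=a(t)P(y/t,p)$, where $P=P_1$ if $t\geq\tau^2$ and $P=P_2$ if $t<\tau^2$. Let $\psi_t$, $t\geq 0$, be the flow of
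$$
\dot y=-\partial_pH_t,\qquad \dot p=\partial_yH_t,
$$
normalized by $\psi_{\tau^3}=\mathrm{id}$, and set $\psi_{-t}=\psi_t$. Then (1) holds and $\psi_0=\psi_\tau$.

The map in (2) is the flow, over a unit time interval, of the Hamiltonian
$$
\pm a(t)P\big((y-np)/t,\ p\big).
$$
Where $a(t)\neq 0$, we have $t\geq\tau$ and $\big||n|-t\big|\leq 1$. Differentiation in $y$ acts on $P$ as $t^{-1}\partial_z$, and differentiation in $p$ acts as $\partial_p-(n/t)\partial_z$. By (\ref{null}), the Hessian is bounded by $C(\epsilon+1/\tau)\leq C\epsilon$. Gronwall's inequality gives (2).

To prove (3), we follow trajectories as $t$ decreases from $\tau^3$ to $\tau$. In the variables $z=y/t$ and $\sigma=-\log t$, they solve
$$
{dz\over d\sigma}=z+a\,\partial_pP,\qquad {dp\over d\sigma}=-a\,\partial_zP.
$$

\nit{\bf Step 2: From $t=\tau^3$ to $t=\tau^2$.} For $|z|\leq{1\over 2}$ the system is
$$
{dz\over d\sigma}=z(1+a\epsilon f'(p)),\qquad {dp\over d\sigma}=-a\epsilon f(p),
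$$
and $|z|$ is nondecreasing. Let $g$ be the time $T$ map of the vector field $-f$, where
$$
T=\epsilon\int_{\tau^2}^{\tau^3}a(t){dt\over t}\in\Big[{\epsilon\over 2}\log\tau,\ \epsilon\log\tau\Big].
$$
It follows that
\be\label{phase1}
\psi_{\tau^2}(y,p)=\big(y/g'(p),\ g(p)\big)\quad\text{whenever $|y/g'(p)|\leq\tau^2/2$}.
\ee
Since $\int_r^{1-\epsilon}dp/f\leq C\epsilon^{-3}\leq T$, we have $|g(p)|\leq r$ for $|p|\leq 1-\epsilon$. Also $|g'|+|g''|\leq Ce^{CT}\leq C\tau^{C\epsilon}$. Hence $g'\leq\tau$ and $|(gg')'|\leq\tau$ on $[-1,1]$.

\medskip

\nit{\bf Step 3: From $t=\tau^2$ to $t=\tau$.} For $R\leq 4r$ the system is linear:
\be\label{linear}
{dz\over d\sigma}=z+100ap,\qquad {dp\over d\sigma}=100az.
\ee
In particular, ${d\over d\sigma}(z\pm p)=z\pm 100a(z\pm p)$. So the cone $0\leq p\leq z$ is invariant as $\sigma$ increases, and the cone $-p\leq z\leq 0$ is invariant as $\sigma$ decreases.

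Let $\xi^u$ be the solution of (\ref{linear}) that starts at $(1,0)$. It stays in the first cone, and its $z$-component increases to a final value $L$. We have ${d\over d\sigma}(z+p)\geq 100a(z+p)$, so (\ref{active}) gives $L\geq{1\over 2}\tau^{50}$.

Let $\xi^s$ be a solution that ends on the positive $p$-axis. It stays in the second cone, where $p$ is nonincreasing. Normalize it so that it starts at $(\kappa,1)$, with $|\kappa|\leq 1$.

All components of $\xi^s$ and $\xi^u/L$ are bounded by $1$. Thus, for $|p|\leq 1-\epsilon$, the solutions $g(p)\xi^s\pm r\xi^u/L$ stay in $R<4r$ and are true trajectories. They start at $(\kappa g(p)\pm r/L,\ g(p))$ and end with $z=\pm r$, that is, with $y=\pm r\tau$. By (\ref{phase1}), at time $\tau^3$ they are at the points $(y^\pm,p)$, where
$$
y^\pm=Y(p)\pm\tau^2g'(p)r/L,\qquad Y=\kappa\tau^2gg'.
$$
These points lie in $Q$, because their images under $\psi_0$ do. Finally, $\tau^2g'r/L\leq\tau^{-47}$ and $r\tau\geq\tau^{4/5}$. \qed

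\begin{lem}\label{sequence} For every small $\gamma>0$ there are a compact set $E\subset[0,1]\setminus\Q$ with $|E|\geq 1-8\gamma$, an open arc $O\subset\T$ containing $0$, and area preserving $C^2$ diffeomorphisms $\Phi_k$ of $\T\times\R$, equal to the identity outside $\T\times[0,1]$, such that

(1) the maps $F_k=\Phi_kF_0\Phi_k^{-1}$ satisfy $\|F_k-F_0\|_{C^1}\leq C\gamma$ and converge in $C^1$;

(2) for each $c\in E$, $|\{\theta\in\T\,|\ \Phi_k(\theta,c)\in O\times\R\}|\to 0$ as $k\to\infty$.
\end{lem}

\nit Proof: The compact set
$$
\mathcal D=\{c\in[0,1]\,|\ \|qc\|\geq\gamma q^{-2}\text{ for all $q\geq 1$}\}
$$
has measure at least $1-4\gamma$. For $k\geq 1$ put
$$
\epsilon_k=\gamma k^{-2},\qquad \tau_{k+1}=\tau_k^5,\qquad \delta_k=\tau_k^{-12},\qquad w_k=\delta_k\tau_k^{4/5}.
$$
Here $\tau_1$ is an even integer so large that $\log\tau_k\geq\epsilon_k^{-5}$ for all $k$. Let $O=(-w_1,w_1)$ and $\Phi_0=\mathrm{id}$. Write $X_k(\theta,c)$ for the first coordinate of the lift of $\Phi_k$.

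At the start of stage $k$ we have $\Phi_{k-1}$ and a finite family $\mathcal I_k$ of intervals $I=[c_I-\delta_k,c_I+\delta_k]\subset[0,1]$. They have disjoint interiors and all meet $\mathcal D$. Each carries a number $\theta_I$ such that
\be\label{cross}
X_{k-1}(\theta_I-w_k,c)\leq -w_1,\qquad X_{k-1}(\theta_I+w_k,c)\geq w_1\qquad\text{for all $c\in I$}.
\ee
For $k\geq 2$, each $I\in\mathcal I_k$ lies in the interior of some $J\in\mathcal I_{k-1}$, and $|\theta_I-\theta_J|\leq\tau_{k-1}^{-9}$. To begin, cut $[0,1]$ into intervals of length $2\delta_1$, keep those that meet $\mathcal D$, and take $\theta_I=0$.

\medskip

\nit{\bf Step 1: Towers.} For $I\in\mathcal I_k$ let $\iota(y,p)=(\theta_I+\delta_ky,\ c_I+\delta_kp)$, and let $Q$ be the rectangle of Lemma \ref{lens} with $\tau=\tau_k$. The sets $F_0^n\iota(Q)\subset\T\times\R$, $|n|\leq\tau_k^3$, are the {\it floors} of the {\it tower} of $I$. Their horizontal half-width is $\tau_k^{-9}$. Fix $c^*\in I\cap\mathcal D$.

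Suppose that floor $n$ of this tower meets floor $m$ of the tower of the interval $J\in\mathcal I_j$ containing $I$, where $j\leq k$. No other tower of an earlier stage can meet it, since $F_0$ preserves $c$. For some $c\in I$ we have
$$
\|(n-m)c\|\leq|\theta_I-\theta_J|+\tau_j^{-9}+\tau_k^{-9}.
$$
Here $|\theta_I-\theta_J|\leq 2\tau_j^{-9}$. Replacing $c$ by $c^*$ adds at most $4\tau_k^{-9}$, so $\|(n-m)c^*\|\leq 8\tau_j^{-9}$. By the definition of $\mathcal D$, distinct integers $l$ with $\|lc^*\|\leq 8\tau_j^{-9}$ are at least $\tau_j^4$ apart. Taking $j=k$, we see that the floors of a tower are pairwise disjoint.

Now take $j<k$. Among any $\tau_k$ consecutive floors, the number that meet a tower of an earlier stage is at most
$$
\sum_{j<k}(2\tau_j^3+1)\Big({\tau_k\over\tau_j^4}+2\Big)\leq{C\tau_k\over\tau_1}.
$$
Let $\mathcal A_I$ be the set of $n\in[\tau_k,\tau_k^3)$ for which the four floors $\pm n$, $\pm(n+1)$ miss all towers of earlier stages. It contains at least nine tenths of the integers in each block $[l\tau_k,(l+1)\tau_k)\subset[\tau_k,\tau_k^3)$. The function $1/t$ varies by a factor of at most $2$ on such a block, so (\ref{active}) holds.

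\medskip

\nit{\bf Step 2: The conjugation.} For each $I\in\mathcal I_k$ apply Lemma \ref{lens} with $\epsilon_k$, $\tau_k$ and $\mathcal A_I$. Define
$$
\Psi_k=F_0^n\,\iota\,\psi_n\,\iota^{-1}F_0^{-n}\quad\text{on floor $n$ of the tower of $I$},
$$
and $\Psi_k=\mathrm{id}$ outside the towers of stage $k$. We use the lift that preserves each lifted floor. Set $\Phi_k=\Phi_{k-1}\Psi_k$ and $G_k=\Psi_kF_0\Psi_k^{-1}$, so that $F_k=\Phi_{k-1}G_k\Phi_{k-1}^{-1}$. On floor $n$, for $-\tau_k^3\leq n<\tau_k^3$,
$$
G_k=F_0\circ\big(F_0^n\,\iota\,\psi_{n+1}\psi_n^{-1}\,\iota^{-1}F_0^{-n}\big),
$$
and $G_k=F_0$ elsewhere. The map $F_0^n\iota$ is $F_0^n$ followed by a homothety and a translation, and the floors have diameter at most $C\tau_k^{-9}$. Lemma \ref{lens}(2) therefore gives $\|G_k-F_0\|_{C^1}\leq C\epsilon_k$.

Let $N_k$ be the union of the floors $n$ and $-n-1$ over all $n\in\mathcal A_I$ and $I\in\mathcal I_k$. Then $G_k=F_0$ outside $N_k$. By the choice of $\mathcal A_I$, the map $\Phi_{k-1}$ is the identity near $N_k$ and near $G_k(N_k)=F_0(N_k)$. Consequently, $F_k=G_k$ and $F_{k-1}=F_0$ on $N_k$, while $F_k=F_{k-1}$ outside $N_k$. In other words,
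$$
F_k-F_{k-1}=G_k-F_0\quad\text{everywhere}.
$$
The compact sets $N_k$ are pairwise disjoint, because $N_k$ misses all earlier towers. Hence
$$
\|F_k-F_j\|_{C^1}\leq C\epsilon_{j+1}\quad\text{for $0\leq j<k$},
$$
which gives (1). In particular, $F_k$ is a twist map. By Property 9, its invariant circles $\Phi_k(\T\times\{c\})$ are graphs. So $X_k(\theta,c)$ is increasing in $\theta$.

\medskip

\nit{\bf Step 3: The next intervals.} Let $c=c_I+\delta_kp$ with $|p|\leq 1-\epsilon_k$. By Lemma \ref{lens}(3), $\Psi_k(\theta_I+\delta_ky^+,c)$ lies in $[\theta_I+w_k,\infty)\times I$, and the corresponding statement holds for $y^-$. Using (\ref{cross}) and the monotonicity of $X_{k-1}$, we get
\be\label{cross2}
X_k(\theta_I+\delta_ky^-,c)\leq -w_1,\qquad X_k(\theta_I+\delta_ky^+,c)\geq w_1.
\ee
Cut the interval $|c-c_I|\leq(1-\epsilon_k)\delta_k$ into intervals of length $2\delta_{k+1}$, and discard the remainder. Put those that meet $\mathcal D$ into $\mathcal I_{k+1}$. For such an interval $I'$, set
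$$
\theta_{I'}=\theta_I+\delta_kY\big((c_{I'}-c_I)/\delta_k\big).
$$
Then $|\theta_{I'}-\theta_I|\leq\tau_k^{-9}$. For $c\in I'$,
$$
|\theta_I+\delta_ky^\pm-\theta_{I'}|\leq\tau_k^3\delta_{k+1}+\delta_k\tau_k^{-47}=\tau_k^{-57}+\tau_k^{-59}\leq\tau_k^{-56}=w_{k+1}.
$$
Together with (\ref{cross2}) and the monotonicity of $X_k$, this gives (\ref{cross}) at stage $k+1$.

Let $E$ consist of the points of $\mathcal D$ that lie in an interval of $\mathcal I_k$ for every $k$. Stage $k$ removes from $\mathcal D$ a set of measure at most $\epsilon_k+\delta_{k+1}/\delta_k\leq 2\epsilon_k$. Hence $|E|\geq 1-8\gamma$. By (\ref{cross}) and monotonicity, the set in (2) has measure at most $2w_{k+1}$. \qed

Let $F=\lim F_k$. This map preserves area, is $C^1$ close to $F_0$, and equals $F_0$ outside $\T\times[0,1]$. Thus it is a twist map, with a generating function $h$. One constant $K$ serves in (\ref{twist}) for $F$ and for all $F_k$.

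\begin{lem}\label{denjoy} The map $F$ has a continuous foliation by invariant circles, and $\rho(c)=c$ for all $c$. For $c\in E$, the set $\M_c$ misses $O\times\R$. The union of these sets has area $|E|$.
\end{lem}

\nit Proof: The circle $\Gamma_{k,c}=\Phi_k(\T\times\{c\})$ is a $K$-Lipschitz graph with rotation number $c$. Its mean height is $c$, since $\Phi_k$ preserves area and is the identity below $\T\times\{0\}$. By compactness, $F$ has an invariant graph $\Gamma_c$ whose mean height and rotation number both equal $c$. Property 9 gives $\rho(c)=c$.

Graphs with different rotation numbers are disjoint. So any two choices of $\Gamma_c$ lie between $\Gamma_{c-e}$ and $\Gamma_{c+e}$, which enclose area $2e$ for every $e>0$. Therefore $\Gamma_c$ is unique and continuous in $c$, and $\Gamma_{k,c_k}\to\Gamma_c$ whenever $c_k\to c$. In particular, the graphs $\Gamma_c$ cover $\T\times\R$. Since the area between $\Gamma_c$ and $\Gamma_{c'}$ is $|c-c'|$, the set $\cup_{c\in E}\Gamma_c$ has area $|E|$.

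For $c\in E$, the invariant probability measures on $\Gamma_{k,c}$ converge to the unique one on $\Gamma_c$, which is $\tilde\mu_c$. By Lemma \ref{sequence}(2), $\tilde\mu_c$ gives no mass to the open set $O\times\R$. So $\M_c$ misses this set. Every recurrent point of $\Gamma_c$ lies in its minimal set $\M_c$. Poincar\'e's recurrence theorem now shows that $\cup_{c\in E}\M_c$ has full measure in $\cup_{c\in E}\Gamma_c$. \qed

\nit{\bf Proof of Theorem \ref{main1}.} Take $8\gamma<\eta$. Following the appendix of \cite{Yu}, we add a bump that the chosen minimizers do not see. Let $W\in C^\infty(\T)$ be nonnegative and supported in $O$, with $W''(0)<-2K$. Set
$$
\hat h(x,y)=h(x,y)+W(x).
$$
This function satisfies (\ref{twist}) with a larger constant. Denote its effective Hamiltonian by $\hat\alpha$.

For any $x_{-1}$ and $x_1$, the function $\hat h(x_{-1},x)+\hat h(x,x_1)$ has a negative second derivative at $x=0$. So no minimal sequence indexed by $\Z$ passes through $0$, and Property 9 gives (1).

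By (\ref{inf}), $\hat\alpha\leq\alpha$. For $c\in E$, the two twist maps agree on $\M_c$, and $\tilde\mu_c$ has the same mean action for $h$ and $\hat h$. Hence $\hat\alpha(c)\geq\alpha(c)$. So the differentiable functions $\hat\alpha$ and $\alpha$ touch at $c$, and $\hat\alpha'(c)=c$. This proves (2). It also shows that $\tilde\mu_c$ is the Mather measure of $\hat h$. Thus (3) follows from Lemma \ref{denjoy}. \qed

\section{Proof of Theorem \ref{main2}}

We return to an arbitrary twist map. For $c\in\U$, put
$$
S_c=\{(x,p)\in\T\times\R\,|\ p\leq p_c(x)\}.
$$
The interpretation of $c$ as an area goes back to \cite{Ch} and \cite{MMP}. The ordering of the sets $S_c$ appears in \cite{AZ1}, and the use of $\partial_cu_c$ as a semiconjugacy appears in \cite{AZ2} for integrable maps. We prove the versions that we need.

\begin{lem}\label{strip} Let $c<c'$ belong to $\U$. Then $p_c<p_{c'}$, and $S_{c'}\setminus S_c$ has area $c'-c$. As $c'\downarrow c$ in $\U$, the normalized area measure on $S_{c'}\setminus S_c$ converges weakly to $\tilde\mu_c$.
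\end{lem}

\nit Proof: Let $(x_n)_{n\geq 0}$ and $(x_n')_{n\geq 0}$ be calibrated for $c$ and $c'$, with $x_0=x_0'$. By Properties 4 and 7, $x_n<x_n'$ for large $n$. Property 6 forces $x_1<x_1'$. The first two assertions now follow from Property 5.

Let $c_j\downarrow c$ in $\U$, and let $\sigma_j$ be the normalized area measures. The projection of $\sigma_j$ to $\T$ is $d\Theta_j$, where
$$
\Theta_j={u_{c_j}-u_c\over c_j-c}.
$$
The function $\Theta_j$ is increasing, and $\Theta_j(x+1)=\Theta_j(x)+1$. After passing to a subsequence, we may assume that $\sigma_j\to\sigma$ weakly, that $\Theta_j\to\Theta$ pointwise, and that $u_{c_j}$ converges locally uniformly to a solution $u^*$ of (\ref{cell}) of class $c$. We must show that $\sigma=\tilde\mu_c$.

Compare the two barriers at $x=X(\theta)$ and $y=X(\theta+\omega)$, where $\omega=\rho(c)$. Since $B_{c_j}(x,y)\geq 0=B_c(x,y)$,
$$
\Theta_j(y)-\Theta_j(x)\leq{\alpha(c_j)-\alpha(c)\over c_j-c}\longrightarrow\omega.
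$$
So the bounded periodic function $v(\theta)=\Theta(X(\theta))-\theta$ satisfies $v(\theta+\omega)\leq v(\theta)$. Integration shows that equality holds a.e., and then $v$ is a.e.\ constant by ergodicity. Thus $\Theta$ is the generalized inverse of $X$, up to a constant. This means that $\sigma$ projects to $d\Theta=\mu_c$.

A point $(x,p)$ in the support of $\sigma$ is a limit of points $(x_j,p_j)$ with $p_c(x_j)\leq p_j\leq p_{c_j}(x_j)$. As $x$ lies in the support of $\mu_c$, both $u_c$ and $u^*$ are differentiable at $x$. Their common derivative is the momentum of the point of $\M_c$ over $x$. By uniform semiconvexity, $p_c(x_j)$ and $p_{c_j}(x_j)$ converge to this value. Hence $\sigma$ is carried by $\M_c$, and $\sigma=\tilde\mu_c$. \qed

\begin{lem}\label{area} For every Borel set $A\subset\U$, the measure $\nu_A=\int_A\tilde\mu_c\,dc$ is the restriction of area to $\cup_{c\in A}\M_c$.
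\end{lem}

\nit Proof: We may assume that $A$ is bounded. The function $\Lambda(z)=\inf\{c\in\U\,|\ z\in S_c\}$ is finite and Borel, and it equals $c$ on $\M_c$ for $c\in\U$. For such $c$, Property 7 and Lemma \ref{strip} show that $\{\Lambda\leq c\}$ differs from $S_c$ by a null set.

Let $\varphi$ be continuous with $0\leq\varphi\leq 1$, and let $m$ be the image of $\varphi\,dxdp$ under $\Lambda$. For $c<c'$ in $\U$,
\be\label{distribution}
m((c,c'])=\int_{S_{c'}\setminus S_c}\varphi\,dxdp\leq c'-c.
\ee
If $J$ is an open interval, then $J\cap\U$ is covered by an increasing union of such intervals $(c,c']\subset J$. So $m(J\cap\U)\leq|J|$, and the restriction of $m$ to $\U$ is absolutely continuous. By Lebesgue's differentiation theorem, (\ref{distribution}) and Lemma \ref{strip}, its density is $\int\varphi\,d\tilde\mu_c$. Therefore
$$
\int_{\Lambda^{-1}(A)}\varphi\,dxdp=\int\varphi\,d\nu_A.
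$$
Thus $\nu_A$ is the restriction of area to $\Lambda^{-1}(A)$. It is carried by the Borel subset
$$
\{z\in\Lambda^{-1}(A)\,|\ z\in\mathrm{supp}\,\tilde\mu_{\Lambda(z)}\}=\cup_{c\in A}\M_c,
$$
and the lemma follows. \qed

Next we count crossings. Let $\mathcal C$ be the set of pairs $((x,p),(x',p'))$ in $(\T\times\R)^2$ with $|p-p'|>K\|x-x'\|$.

\begin{lem}\label{count} For $c,c'\in\U$, $(\tilde\mu_c\times\tilde\mu_{c'})(\mathcal C)\leq 2|\rho(c)-\rho(c')|$.
\end{lem}

\nit Proof: Take lifted orbits $(x_n,p_n)$ in $\M_c$ and $(x_n',p_n')$ in $\M_{c'}$. Suppose that the pair is in $\mathcal C$ at time $n$. Choose $l\in\Z$ so that $d_i=x_i-x_i'-l$ satisfies $K|d_n|<|p_n-p_n'|$. We have
$$
p_n=-h_1(x_n,x_{n+1})=h_2(x_{n-1},x_n),
$$
and likewise for $p_n'$. By (\ref{twist}), $d_{n+1}$ has the sign of $p_n-p_n'$, and $d_{n-1}$ has the opposite sign.

By Property 6, each $l$ arises in this way for at most two values of $n$. If it arises for some $0\leq n<N$, then it lies between $x_{-1}-x_{-1}'$ and $x_N-x_N'$. So the pair visits $\mathcal C$ at most $2N|\rho(c)-\rho(c')|+O(1)$ times in $N$ steps, uniformly over the orbits. Integrate with respect to the invariant measure $\tilde\mu_c\times\tilde\mu_{c'}$, divide by $N$, and let $N\to\infty$. \qed

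\nit{\bf Proof of Theorem \ref{main2}.} Part (1) is contained in Lemma \ref{area}.

For (2), write $\nu_e=\nu_{\U\cap(c,c+e)}$ for $0<e<1$. For a.e.\ $c\in\U$, the derivative $\rho'(c)$ exists and is finite, and $\nu_e/e\to\tilde\mu_c$ weakly as $e\to 0$. Fix such a $c$. Lemma \ref{count} gives
\be\label{upper}
(\nu_e\times\nu_e)(\mathcal C)\leq 2e^2(\rho(c+e)-\rho(c)).
\ee
For a dyadic interval $J\subset[0,1)$, put $b(J)=\nu_e(J\times\R)$. Call $J$ {\it heavy} if $b(J)\geq 4K|J|^2$. The interval $[0,1)$ is not heavy. So each maximal heavy interval $J_i$ has a parent that is not heavy, and
$$
b(J_i)\leq 16K|J_i|^2,\qquad |J_i|\leq\sqrt e.
$$
By Lemma \ref{area}, $\nu_e$ is bounded by area. Hence its projection has a density, and the $J_i$ cover a.e.\ point where that density is positive.

Given $z\in J_i\times\R$, the points $z'\in J_i\times\R$ with $(z,z')\notin\mathcal C$ form a set of area at most $2K|J_i|^2\leq b(J_i)/2$. Therefore
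\be\label{lower}
(\nu_e\times\nu_e)(\mathcal C)\geq{1\over 2}\sum_ib(J_i)^2.
\ee
Let $f_e$ equal $b(J_i)/(e|J_i|)$ on each $J_i$, and zero elsewhere. By (\ref{upper}) and (\ref{lower}),
$$
\int_\T f_e^3\,dx={1\over e^3}\sum_i{b(J_i)^3\over|J_i|^2}\leq{16K\over e^3}\sum_ib(J_i)^2\leq 64K\,{\rho(c+e)-\rho(c)\over e}.
$$
Since $|J_i|\leq\sqrt e$, the measures $f_e\,dx$ converge weakly to $\mu_c$. Weak compactness in $L^3$ gives the density $m_c$ and the upper bound in (2). The lower bound is Jensen's inequality.

By (2), $\rho'>0$ a.e.\ on $\U$. On the other hand, $\rho'=0$ a.e.\ outside $\U$. Together with (1), this proves (3).

For (4), suppose that $c\in\U$ and that $\mu_c$ is not singular. Then $X'>0$ on a set of positive measure, because the image of $\{X'=0\}$ under $X$ is a null set. Differentiating the identity in Property 8 gives
$$
DF(Z(\theta))Z'(\theta)=Z'(\theta+\omega)\quad\text{for a.e.\ $\theta$}.
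$$
For a.e.\ $\theta$ with $X'(\theta)>0$, the length $|Z'(\theta+n\omega)|$ returns to a compact subset of $(0,\infty)$ infinitely often, by recurrence. So one Lyapunov exponent vanishes, and then both do.

Under the hypothesis of (4), part (2) thus shows that a.e.\ $c\in\U\cap I$ lies in $\rho^{-1}(N)$ for a null set $N$. The derivative of a monotone function vanishes a.e.\ on the preimage of a null set. Since $\rho'>0$ a.e.\ on $\U$, we conclude that $|\U\cap I|=0$. \qed

\section{Proof of Theorem \ref{main3}}

Write $\alpha_V$ and $\rho_V$ for the functions associated with $h(x,y)+V(x)$. By (\ref{inf}), $\alpha_V(c)$ is convex in $V$ and $1$-Lipschitz for the uniform norm. The use of this convexity to obtain generic properties is due to Ma\~n\'e \cite{Mn}. We use it to second order.

\begin{lem}\label{gap} Let $\omega=\rho_V(c)$ be irrational. Suppose that for each $j$ there is $C_j$ such that
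\be\label{second}
\alpha_{V+tW_j}(c)+\alpha_{V-tW_j}(c)-2\alpha_V(c)\leq C_jt^2\quad\text{for all $t\in\R$}.
\ee
Then $\M_c$ is an invariant circle or $\mu_c$ is singular.
\end{lem}

\nit Proof: Absorb $V$ into $h$. If $\M_c$ is not a circle, the hull function jumps at some $\theta_0$. The sequences $x_n^\pm=X(\theta_0+n\omega\pm 0)$ are calibrated. The intervals $(x_n^-,x_n^+)$ project to disjoint arcs of $\T$, whose union $G$ satisfies $\mu_c(G)=0$.

Let $l/q$ be a continued fraction convergent of $\omega$, with $q$ large, and put
$$
d_n^\pm=|x_{n+q}^\pm-l-x_n^\pm|.
$$
For $q$ consecutive values of $n$, the closed arcs between $n\omega$ and $(n+q)\omega-l$ are disjoint in $\T$. Hence the sum of $d_n^+$, or of $d_n^-$, over these $n$ is at most $1$. So there is an $n\in[-2q/3,-q/3]$ with $d_n^++d_n^-\leq 8/q$.

Close up the segments $x_n^\pm,\dots,x_{n+q-1}^\pm$ by appending the points $x_n^\pm+l$. By (\ref{quad}), the sums $\mathcal B^\pm$ of $B_c$ along the closed sequences satisfy $\mathcal B^++\mathcal B^-\leq 64Kq^{-2}$. Put $\Sigma^\pm=\sum_{i=n}^{n+q-1}W_j(x_i^\pm)$. Testing (\ref{inf}) with these sequences gives
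$$
\mathcal B^\pm\mp t\Sigma^\pm+q\big(\alpha_{V\mp tW_j}(c)-\alpha_V(c)\big)\geq 0.
$$
Add the two inequalities and use (\ref{second}):
$$
t(\Sigma^+-\Sigma^-)\leq 64Kq^{-2}+C_jqt^2.
$$
With $t=\pm q^{-3/2}$, this yields $|\Sigma^+-\Sigma^-|\leq(64K+C_j)q^{-1/2}$. As $q\to\infty$, the difference $\Sigma^+-\Sigma^-$ tends to $\int_GW_j'\,dx$. So this integral vanishes for every $j$, and the indicator function of $G$ is a.e.\ constant. Since $|G|>0$, we have $|G|=1$. Thus $\mu_c$ is singular. \qed

\nit{\bf Proof of Theorem \ref{main3}.} Fix $j$. The set of pairs $(c,\lambda)$ for which (\ref{second}) holds with some $C_j$ is Borel. If $c$ and all $\lambda_i$ with $i\neq j$ are fixed, then $\alpha_V(c)$ is a convex Lipschitz function of $\lambda_j$. It is twice differentiable a.e., so (\ref{second}) holds for a.e.\ $\lambda_j$.

By Fubini's theorem, almost surely (\ref{second}) holds for a.e.\ $c$ and all $j$. By Theorem \ref{main2}(2), $\mu_c$ is absolutely continuous for a.e.\ $c\in\U$. Lemma \ref{gap} now gives (1). The set $\mathcal G$ in (2) is constructed in the appendix. \qed

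\section{Appendix}

Let $I$ be a compact interval. Denote by $\mathcal O_I$ the set of $V\in C^\ell(\T)$ for which no invariant circle has its rotation number in $\rho_V(I)$. Denote by $\mathcal K_I$ the set of $V\in C^\ell(\T)$ for which the staircase is complete on $I$.

\begin{lem} The set $\mathcal O_I$ is open, $\mathcal K_I$ is a $G_\delta$ set, and $\mathcal K_I\cap\mathcal O_I$ is dense in $\mathcal O_I$.
\end{lem}

\nit Proof: If $V_n\to V$, then $\rho_{V_n}\to\rho_V$ uniformly on $I$, since the functions $\alpha_{V_n}$ and $\alpha_V$ are convex and $C^1$. By Property 9, invariant circles for $V_n$ with bounded rotation numbers have a subsequence that converges to an invariant circle for $V$. Their rotation numbers converge as well. So $\mathcal O_I$ is open.

The quantity
$$
|I|+|\rho_V(I)|-\text{(length of the graph of $\rho_V$ over $I$)}
$$
is upper semicontinuous in $V$. It equals
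$$
\int_I\Big(1+\rho_V'-\sqrt{1+(\rho_V')^2}\,\Big)\,dc,
$$
so it is nonnegative and vanishes exactly when $\rho_V'=0$ a.e.\ on $I$. By Theorem \ref{main2}(3), its zero set is $\mathcal K_I$. Hence $\mathcal K_I$ is a $G_\delta$ set.

Given $V\in\mathcal O_I$, apply Theorem \ref{main3}(1) to $h+V$. Choose the $a_j$ so small that all the perturbed potentials lie in a prescribed neighborhood of $V$ inside $\mathcal O_I$. Almost all of them belong to $\mathcal K_I$. \qed

Theorem \ref{main3}(2) therefore holds with the residual set
$$
\mathcal G=\bigcap_I\Big(\mathcal K_I\cup\big(C^\ell(\T)\setminus\overline{\mathcal O_I}\big)\Big),
$$
where $I$ ranges over the compact intervals with rational endpoints.

\begin{thebibliography}{99}

\bibitem{AK}
D. V. Anosov, A. B. Katok, {\em New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{AZ1}
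M.-C. Arnaud, M. Zavidovique, {\em Weak K.A.M. solutions and minimizing orbits of twist maps}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{AZ2}
M.-C. Arnaud, M. Zavidovique, {\em Actions of symplectic homeomorphisms/diffeomorphisms on foliations by curves in dimension 2}, Ergodic Theory Dynam. Systems 43 (2023).

\bibitem{Au}
S. Aubry, {\em The twist map, the extended Frenkel--Kontorova model and the devil's staircase}, Physica D 7 (1983), 240--258.

\bibitem{Ba}
V. Bangert, {\em Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem{Ch}
Q. Chen, {\em Area as a devil's staircase in twist maps}, Phys. Lett. A 123 (1987), 444--450.

\bibitem{He}
M. R. Herman, {\em Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol. 1}, Ast\'erisque 103--104 (1983).

\bibitem{MMP}
R. S. MacKay, J. D. Meiss, I. C. Percival, {\em Resonances in area-preserving maps}, Physica D 27 (1987), 1--20.

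\bibitem{Mn}
R. Ma\~n\'e, {\em Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{Ma}
J. N. Mather, {\em Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990), 59--70.

\bibitem{MF}
J. N. Mather, G. Forni, {\em Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{SX}
T. Shi, J. Xue, {\em On Aubry's completeness conjecture}, arXiv:2605.00305 (2026).

\bibitem{Yu}
Y. Yu, {\em High degeneracy of effective Hamiltonian in two dimensions}, arXiv:2008.03445 (2020).

\end{thebibliography}

\end{document}
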